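\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\M}{\overline{\mathscr{M}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[Real realizations of Laman graphs]{Real realizations of Laman graphs on the sphere and on the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algorithm of Gallet, Grasegger, and Schicho counts the complex realizations of a Laman graph on the sphere. We prove that, for every Laman graph and suitable edge lengths, all these realizations are real on the one-sheeted hyperboloid. We then disprove the same statement for the round sphere: for some Laman graphs, the real realizations are an exponentially small fraction of the complex ones for every generic choice of edge lengths.
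\end{abstract}

\maketitle

\section{Introduction}

A Laman graph with general edge lengths can be placed on the sphere in finitely many ways, up to rotations. Gallet, Grasegger, and Schicho \cite{GGS} expressed the number $N(G)$ of these placements as an intersection number on the moduli space of stable rational curves, and derived a recursive algorithm for it. Their count has since been compared with the planar one \cite{DG}, extended to all rigid graphs \cite{DGSTW}, and generalized to Kapranov degrees \cite{BELL}. All these results count realizations with \emph{complex} coordinates, so they bound the number of real realizations only from above.

It is natural to ask whether this bound is always attained. Bartzos, Emiris, Legersk\'y, and Tsigaridas \cite{BELT} studied the question numerically. They found edge lengths for which all spherical realizations are real for every Laman graph with six vertices, and for some with seven and eight vertices; see also \cite[Section~6]{GGS}. In the Euclidean plane the answer is negative. Jackson and Owen \cite{JO} gave a Laman graph with $45$ complex realizations up to congruence, whereas the number of real ones is always even, and Dewar, Nixon, and Smith \cite{DNS} constructed infinitely many graphs with this parity obstruction. As far as we know, the question has remained open on the sphere.

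\textbf{Our results.}
The complex sphere has three real forms with real points: the round sphere and the two hyperboloids. Our first result removes complex coordinates from the theorem of \cite{GGS}. \emph{For every Laman graph $G$, there is a non-empty open set of edge lengths for which all $N(G)$ realizations are real on the hyperboloid $x^2+y^2-z^2=1$} (Theorem~\ref{theorem:hyperboloid}). The same holds over the $p$-adic numbers. In particular, the algorithm of \cite{GGS} computes the maximal number of arrangements of oriented lines in the real hyperbolic plane that cross at prescribed generic angles according to $G$. The proof follows the recursion through degenerations without multiplicities, as in Vakil's Schubert induction \cite{Vakil}. It is closely related to the descriptions of the recursion by trees \cite{Goldner, BELL} and to Tyomkin's tropical correspondence theorem \cite{Tyomkin}, which also treats real curves.

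One would most like to have this statement on the round sphere. Our second and main result is that it fails there by an exponential factor. \emph{There is $c>0$ such that, for every large $n$, some Laman graph $G$ with $n$ vertices has at most $e^{-cn}N(G)$ real realizations on the round sphere, for every generic choice of edge lengths} (Theorem~\ref{theorem:sphere}). The obstruction comes from compactness rather than parity. Among many points on the sphere, four always form a very degenerate configuration. We show that a certain linkage with five vertices, attached to four such points, has a non-real position whatever its edge lengths are. The key to this uniformity is an exact formula for a signed sum over all positions of the linkage.

The graphs are explicit, but we do not estimate $c$ or the size of the smallest example. We also do not settle the case of the two-sheeted hyperboloid.

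\textbf{Structure of the paper.}
Section~\ref{realizations} fixes the terminology. Section~\ref{hyperboloid} recalls the recursion and proves the result on the hyperboloid. Section~\ref{fourbars} establishes the summation formula, and Section~\ref{nested} uses it to produce non-real positions. Section~\ref{graphs} constructs the graphs.

\section{Real and complex realizations of graphs}
\label{realizations}

A graph $G=(V,E)$ is a \emph{Laman graph} if it has $2|V|-3$ edges and any $k\geq 2$ of its vertices span at most $2k-3$ edges. Let $K$ be a field of characteristic zero with algebraic closure $\overline K$. We consider the \emph{sphere} and the \emph{hyperboloid}
\[
 S^2=\{x^2+y^2+z^2=1\}, \qquad H=\{x^2+y^2-z^2=1\}.
\]
On each of them we write $\ip{\cdot}{\cdot}$ for the bilinear form associated with the left-hand side, and we set $d(P,Q)=(1-\ip{P}{Q})/2$. Over $\overline K$, the map $(x,y,z)\mapsto(x,y,iz)$ identifies the two surfaces and preserves $d$.

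\begin{definition}
Let $\lambda\in K^E$. A \emph{realization} of $(G,\lambda)$ on $S^2$ or $H$ is a tuple $(P_v)_{v\in V}$ of $\overline K$-points of the surface such that $d(P_v,P_w)=\lambda_{vw}$ for all $vw\in E$. Realizations are counted up to the special orthogonal group of the form over $\overline K$. A class of realizations is \emph{$K$-rational}, or \emph{real} when $K=\R$, if it has a representative with coordinates in $K$. We call $\lambda$ \emph{generic} if its entries are algebraically independent over $\Q$.
\end{definition}

Let $G$ be a Laman graph with $n\geq3$ vertices. The edge lengths define a dominant map over $\Q$ from the irreducible $(2n-3)$-dimensional space of configurations modulo rotations to the affine space of the same dimension \cite[Sections~2 and~5]{GGS}. We denote its degree by $N(G)$. For generic $\lambda$ there are exactly $N(G)$ realizations, on either surface. None of them lies on a proper subvariety defined over $\Q$. In particular, in each of them any three vertices are linearly independent vectors.

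\begin{definition}
We denote by $r(G)$ the maximum, over all generic $\lambda\in\R^E$, of the number of real realizations of $(G,\lambda)$ on $S^2$.
\end{definition}

\textbf{Goal.} Decide whether $r(G)=N(G)$ for all Laman graphs, and answer the same question with $H$ in place of $S^2$.

\section{Realizations on the hyperboloid as rational points of a moduli space}
\label{hyperboloid}

In this section $K$ is a field of characteristic zero that is complete for a non-trivial absolute value, for instance $\R$ or $\Q_p$. The inverse function theorem holds over such a field.

The two rulings of $H$ are defined over $\Q$. They give the parametrization
\[
 P(l,r)=\frac{(l+r,\;1-lr,\;1+lr)}{l-r},
\]
which identifies the complement of the diagonal in $\p^1\times\p^1$ with $H$, and the action of $\operatorname{PGL}_2$ with that of the special orthogonal group \cite[Section~3]{GGS}. Expanding the bilinear form gives
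\begin{equation}
\label{eq:distance}
 d\bigl(P(l,r),P(l',r')\bigr)=\frac{(l-l')(r-r')}{(l-r)(l'-r')}.
\end{equation}

Let $\mathscr{M}_{0,S}\subseteq\M_{0,S}$ be the moduli spaces of smooth and of stable rational curves marked by a finite set $S$. A quadruple $q=(a,b,c,d)$ of distinct labels defines the cross-ratio morphism
\[
 f_q\colon\M_{0,S}\longrightarrow\p^1,\qquad
 f_q=\frac{(x_a-x_b)(x_c-x_d)}{(x_a-x_c)(x_b-x_d)}.
\]
We use the following facts from \cite{Knudsen, Keel}, all of which hold over $\Q$.
\begin{itemize}
\item The variety $\M_{0,S}$ is smooth. Its boundary is the union of the divisors $D_{I,J}\cong\M_{0,I\cup\{\ast\}}\times\M_{0,J\cup\{\ast\}}$, where $S=I\sqcup J$ and $|I|,|J|\geq2$. A point of $\mathscr{M}_{0,I\cup\{\ast\}}\times\mathscr{M}_{0,J\cup\{\ast\}}$ lies on no other boundary divisor.
\item The zero divisor of $f_q$ is the sum of the $D_{I,J}$ with $a,b\in I$ and $c,d\in J$, each with multiplicity one.
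\item If at least three entries of $q$ lie in $I$, then $f_q$ restricts on $D_{I,J}$ to a cross-ratio on the first factor. Its quadruple is obtained from $q$ by replacing the entry in $J$, if there is one, with $\ast$.
\end{itemize}

Let $|S|=m+3$ and let $Q=(q_1,\dots,q_m)$ be a list of quadruples. We write $\deg(S,Q)$ for the degree of $f_Q=(f_{q_1},\dots,f_{q_m})$; it is zero if $f_Q$ is not dominant, and one if $m=0$. Suppose that $D_{I,J}$ is a component of the zero divisor of $f_{q_1}$ and that none of $q_2,\dots,q_m$ has exactly two entries in $I$. These quadruples then restrict to two lists $Q_I$ and $Q_J$ on the two factors. We call $(I,J)$ \emph{admissible} if moreover $|Q_I|=|I|-2$ and $|Q_J|=|J|-2$.

\begin{theorem}[{\cite[Section~5]{GGS}}]
\label{theorem:recursion}
For $m\geq1$ we have
\[
 \deg(S,Q)=\sum_{(I,J)\text{ admissible}}\deg(I\cup\{\ast\},Q_I)\cdot\deg(J\cup\{\ast\},Q_J).
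\]
If $G$ is a Laman graph on $\{1,\dots,n\}$, then $N(G)=\deg(S,Q)$ for $S=\{1,\dots,2n\}$ and the list $Q$ of quadruples $(v,w,v+n,w+n)$ with $vw\in E$.
\end{theorem}

\begin{definition}
A statement about $t\in K^m$ holds \emph{for $t_1\ll\dots\ll t_m\ll1$} if there is $\epsilon_m>0$ such that, for every $t_m$ with $0<|t_m|<\epsilon_m$, there is $\epsilon_{m-1}>0$ such that, \dots, for every $t_1$ with $0<|t_1|<\epsilon_1$, the statement is true.
\end{definition}

If finitely many statements hold in this sense, each for a subsequence of the variables, then their conjunction holds for the whole sequence: at each step, take the least of the thresholds. This lets us use the same cross-ratios in all branches of the recursion.

\begin{proposition}
\label{proposition:split}
For $t_1\ll\dots\ll t_m\ll1$, the fiber $f_Q^{-1}(t)$ contains $\deg(S,Q)$ distinct $K$-points of $\mathscr{M}_{0,S}$ at which $f_Q$ is \'etale.
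\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Apply the induction hypothesis to both factors of every admissible $D_{I,J}$, keeping the order of the quadruples. By Theorem~\ref{theorem:recursion}, for $t_2\ll\dots\ll t_m\ll1$ we obtain $\deg(S,Q)$ distinct $K$-points of $f_Q^{-1}(0,t_2,\dots,t_m)$. Each of them lies on exactly one boundary divisor $D_{I,J}$. At such a point $f_{q_1}$ is a local equation of $D_{I,J}$, and the restriction of $(f_{q_2},\dots,f_{q_m})$ to $D_{I,J}$ is \'etale. Hence $f_Q$ is \'etale there.

By the inverse function theorem, for all sufficiently small $t_1$ these points deform to distinct $K$-points of $f_Q^{-1}(t)$ at which $f_Q$ is \'etale. Near the original points the boundary is given by $f_{q_1}=0$, so for $t_1\neq0$ the deformed points lie in $\mathscr{M}_{0,S}$.
\end{proof}

\begin{theorem}
\label{theorem:hyperboloid}
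Let $G$ be a Laman graph. There is a non-empty open set $U\subseteq K^E$ such that, for every generic $\lambda\in U$, all $N(G)$ realizations of $(G,\lambda)$ on $H$ are $K$-rational. For $K=\R$, one may also prescribe for each edge which of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$ contains its length.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{proposition:split} to the list of quadruples of $G$. Since $f_Q$ is \'etale at the resulting $N(G)$ points, they persist over a neighborhood $U$ of $t$. Each of them is represented by distinct elements $l_1,\dots,l_n,r_1,\dots,r_n$ of $K$. By Equation~\eqref{eq:distance}, the tuples $(P(l_v,r_v))_{v\in V}$ are $N(G)$ inequivalent realizations with coordinates in $K$. Note that $U$ contains generic points, since discs in $K$ are uncountable.

Reordering the entries of $q$ allows us to replace $f_q$ by $1-f_q$, which does not change the degree. For $K=\R$ the signs of the $t_j$ are arbitrary, and the last claim follows.
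\end{proof}

\begin{remark}
The real points of $H$ are the oriented lines of the hyperbolic plane, and two lines crossing at angle $\theta$ satisfy $d=\sin^2(\theta/2)$. Choosing $U\subseteq(0,1)^E$ gives the interpretation of $N(G)$ stated in the introduction.
\end{remark}

\section{Four-bar linkages and their points at infinity}
\label{fourbars}

From now on, $S^2$ is the real unit sphere, $S^2_\C$ is its complexification, and $\ip{\cdot}{\cdot}$ is the standard bilinear form on $\C^3$. The \emph{absolute conic} $A\subset\p^2_\C$ consists of the classes of non-zero isotropic vectors. We use repeatedly that such a vector cannot be orthogonal to two independent real vectors.

\begin{definition}
A \emph{four-bar based at $a_1,a_2$} consists of linearly independent points $a_1,a_2\in S^2$, linearly independent points $b_1,b_2,b_3\in S^2$, and numbers $c_1,c_2\in[-1,1]$. For $\varepsilon=\pm1$ we set
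\[
 C_\varepsilon=\{R\in\operatorname{O}_3(\C):\ \det R=\varepsilon,\ \ip{a_1}{Rb_1}=c_1,\ \ip{a_2}{Rb_2}=c_2\}.
\]
\end{definition}

Thus $C_+$ describes the positions of the triangle $b_1b_2b_3$ when $b_1$ and $b_2$ are joined to $a_1$ and $a_2$ by bars, and $C_-$ describes those of its mirror image.

We compactify these sets using complex quaternions. Let $q^*$ be the quaternion conjugate of $q$, let $\nu(q)=qq^*$, and let $\rho(q)$ be the matrix of $x\mapsto qxq^*$ on pure quaternions. Put $\mathcal N=\{\nu=0\}\subset\p^3_\C$. The map $q\mapsto\varepsilon\rho(q)/\nu(q)$ identifies $\p^3_\C\setminus\mathcal N$ with the orthogonal matrices of determinant $\varepsilon$, and real points with real matrices. On $\mathcal N$ we have $\rho(q)=\xi\eta^t$ with $\xi$ and $\eta$ non-zero and isotropic. This gives an isomorphism $\mathcal N\cong A\times A$, under which the fibers of the two projections are the lines of $\mathcal N$. Let $\overline C_\varepsilon\subset\p^3_\C$ be defined by the two quadratic forms
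\[
 Q_j=\varepsilon\ip{a_j}{\rho\, b_j}-c_j\nu, \qquad j=1,2.
\]

\begin{lemma}
\label{lemma:coupler}
The scheme $\overline C_\varepsilon$ is a reduced curve of degree four. It meets $\mathcal N$ transversally in the eight points $(\xi,\eta)$ such that
\[
 \xi\perp a_1\text{ and }\eta\perp b_2, \qquad\text{or}\qquad \xi\perp a_2\text{ and }\eta\perp b_1.
\]
Moreover, $\{Rb_3:R\in C_+\}$ is the zero set in $S^2_\C$ of a polynomial of degree four with leading form $\ip{a_1}{x}^2\ip{a_2}{x}^2$.
\end{lemma}

\begin{proof}
On $\mathcal N$ the equations read $\ip{a_j}{\xi}\ip{b_j}{\eta}=0$. Their solutions are the eight distinct points in the statement, which are transversal by B\'ezout's theorem. Since every component of $\overline C_\varepsilon$ meets $\mathcal N$, this scheme is a reduced complete intersection curve.

At the eight points we have $\ip{\eta}{b_3}\neq0$, so $(\rho\, b_3:\nu)$ is a morphism from $\overline C_+$ to the projective closure of $S^2_\C$. Let $\Gamma$ be the pushforward of the cycle $\overline C_+$. By the projection formula, $\Gamma$ cuts on $A$ the divisor of $\ip{a_1}{x}^2\ip{a_2}{x}^2$. Complex conjugation preserves $\Gamma$ and exchanges the rulings of the sphere. Hence $\Gamma$ has bidegree $(4,4)$ and is cut out by a quartic surface. We obtain the required leading form by rescaling the quartic and subtracting a multiple of the equation of the sphere.
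\end{proof}

We call these eight points the \emph{points at infinity}. They are the same for $C_+$ and $C_-$, and this causes a cancellation in the next result. The idea of computing the barycenter of an intersection from asymptotes is classical, going back to Newton, Chasles, and Liouville.

For linearly independent $x,y\in S^2$, set
\[
 u(x,y)=\frac{\ip{x}{y}}{1-\ip{x}{y}^2}\;x\times y.
\]
This is the unit normal of the arc from $x$ to $y$, multiplied by the cotangent of its length. For a four-bar and a point $p\in S^2\setminus\{\pm a_1,\pm a_2\}$ we define
\begin{align*}
 u_1(p)&=u(a_2,p), & u_2(p)&=u(p,a_1), & u_3(p)&=u(a_1,a_2),\\
 v_1&=u(b_2,b_3), & v_2&=u(b_3,b_1), & v_3&=u(b_1,b_2).
\end{align*}

\begin{proposition}
\label{proposition:trace}
Let $F$ be a polynomial on $\C^3$ of degree $d$ with leading form $\prod_{k=1}^d\ip{p_k}{x}$, where $p_k\in S^2\setminus\{\pm a_1,\pm a_2\}$. Let $Z_\varepsilon$ be the multiset of zeros of $F(Rb_3)$ on the normalization of $C_\varepsilon$. Then $|Z_\varepsilon|=8d$ and
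\[
 \sum_{R\in Z_+}R-\sum_{R\in Z_-}R=8\sum_{k=1}^d\ \sum_{\substack{1\leq j,l\leq3\\ j\neq l}}u_j(p_k)\,v_l^t.
\]
In particular, this difference depends neither on $c_1,c_2$ nor on the lower order terms of $F$.
\end{proposition}

\begin{proof}
The function $F(Rb_3)$ has a pole of order exactly $d$ at each point at infinity, so it has $8d$ zeros. By the residue theorem, $\sum_{Z_\varepsilon}R$ is minus the sum of the residues of $R\;\mathrm{d}\log F(Rb_3)$ at the points at infinity.

Consider such a point with $\xi\perp a_1$ and $\eta\perp b_2$. In a local parameter $z$, write $R=z^{-1}\xi\eta^t+R_0+O(z)$. Let $F_d$ and $F_{d-1}$ be the two top homogeneous parts of $F$. Then $F(Rb_3)$ is a constant multiple of $z^{-d}\bigl(1+(\kappa+\sum_k\tau_k)z+O(z^2)\bigr)$, where
\[
 \kappa=\frac{F_{d-1}(\xi)}{F_d(\xi)\ip{\eta}{b_3}},\qquad
 \tau_k=\frac{\ip{p_k}{R_0b_3}}{\ip{p_k}{\xi}\ip{\eta}{b_3}}.
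\]
So minus the residue equals
\[
 -\kappa\,\xi\eta^t+\sum_{k=1}^dM_k^\varepsilon,\qquad\text{where } M_k^\varepsilon=R_0-\tau_k\,\xi\eta^t.
\]
The matrix $\kappa\,\xi\eta^t$ does not change when $\xi$ or $\eta$ is rescaled. It is therefore the same for $C_+$ and $C_-$, and it cancels in the difference.

We now fix $k$, write $p=p_k$ and $M^\varepsilon=M^\varepsilon_k$, and compute $M^+-M^-$. The coefficients of $z^{-1}$ in $R^tR=RR^t=\mathrm{id}$ give $R_0^t\xi=R_0\eta=0$. Hence $R_0$ and $M^\varepsilon$ lie in the space $\xi^\perp\otimes\eta^\perp$, which has the basis
\[
 a_1b_2^t,\quad a_1\eta^t,\quad \xi b_2^t,\quad \xi\eta^t.
\]
With respect to this basis, the four linear forms
\[
 \ip{a_1}{Mb_2},\quad\ip{a_1}{Mb_1},\quad\ip{a_2}{Mb_2},\quad\ip{p}{Mb_3}
\]
have a triangular matrix with non-zero diagonal, so they are coordinates on that space. The coordinates of $M^\varepsilon$ are $(\sigma,c_1,c_2,0)$, where $\sigma=\ip{a_1}{R_0b_2}$.

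To find $\sigma$, define $\alpha,\beta\in\{\pm1\}$ by $a_1\times\xi=i\alpha\xi$ and $b_2\times\eta=i\beta\eta$. The four points under consideration correspond to the four choices of these signs. We have $R_0b_2\in\sigma a_1+\C\xi$. The coefficient of $z^{-1}$ in the identity $R(b_2\times x)=\varepsilon\,Rb_2\times Rx$ thus gives
\[
 -i\beta\ip{\eta}{x}\,\xi=\varepsilon\sigma\, i\alpha\ip{\eta}{x}\,\xi,
\]
that is, $\sigma=-\varepsilon\alpha\beta$. Consequently $M^+-M^-=-2\alpha\beta M^*$, where $M^*$ has coordinates $(1,0,0,0)$. Evaluating the four linear forms shows that
\[
 M^*=(a_1-\xi_{a_2})(b_2-\eta_{b_1})^t-(\xi_p-\xi_{a_2})(\eta_{b_3}-\eta_{b_1})^t,
\]
where
\[
 \xi_y=\frac{\ip{a_1}{y}}{\ip{\xi}{y}}\,\xi,\qquad \eta_y=\frac{\ip{b_2}{y}}{\ip{\eta}{y}}\,\eta.
\]
For $y\in S^2\setminus\{\pm a_1\}$, the vector $\xi$ is proportional to $y-\ip{a_1}{y}a_1-i\alpha\,a_1\times y$. Hence $\xi_y$ is the sum of $-i\alpha\,u(a_1,y)$ and a vector independent of $\alpha$. Likewise, $\eta_y$ is the sum of $-i\beta\,u(b_2,y)$ and a vector independent of $\beta$. In the sum over the signs, only the coefficient of $\alpha\beta$ in $M^*$ survives. With $u_j=u_j(p)$ we get
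\begin{align*}
 \sum_{\alpha,\beta}(-2\alpha\beta M^*)&=8\bigl(-u_3v_3^t+(u_2+u_3)(v_1+v_3)^t\bigr)\\
 &=8\bigl(u_2v_1^t+u_2v_3^t+u_3v_1^t\bigr).
\end{align*}
The other four points at infinity are treated by exchanging the indices $1$ and $2$. This replaces $(u_1,u_2,u_3)$ by $-(u_2,u_1,u_3)$, and similarly for the $v_l$. Their contribution is $8(u_1v_2^t+u_1v_3^t+u_3v_2^t)$. Summing over $k$ proves the formula.
\end{proof}

\section{Non-real positions over nested quadruples}
\label{nested}

For points $a_1,\dots,a_4\in S^2$ we write $\theta_{jk}\in[0,\pi]$ for the length of the arc $a_ja_k$.

\begin{definition}
Let $0<\delta<1/2$. A quadruple $(a_1,a_2,a_3,a_4)$ of distinct points of $S^2$ is \emph{$\delta$-nested} if
\[
 \theta_{13}\leq\delta\,\theta_{12},\qquad\theta_{12}\leq\delta\,\theta_{14},\qquad\theta_{14}\leq\delta,
\]
and the arcs $a_1a_2$ and $a_1a_3$ form an angle of at least $2\pi/3$ at $a_1$.
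\end{definition}

\begin{lemma}
\label{lemma:pigeonhole}
For every $\delta$ there is $M_0$ such that every set of $M_0$ points of $S^2$ contains a $\delta$-nested quadruple.
\end{lemma}

\begin{proof}
Let $\mu>0$ be small. There is an integer $B=B(\mu)$ such that every subset of $S^2$ of diameter $D$ is a union of $B$ sets of diameter at most $\mu D/2$. Take $M_0=2B^{13}$, and let $T_0$ be a set of $M_0$ points. We find $T_0\supseteq T_1\supseteq\dots\supseteq T_{13}$ with $|T_{13}|\geq2$ and $\operatorname{diam}T_{j+1}\leq\frac\mu2\operatorname{diam}T_j$.

Choose $a_3\in T_{13}$. For $1\leq j\leq13$, choose $x_j\in T_j$ at distance $d_j\geq\frac12\operatorname{diam}T_j>0$ from $a_3$. Then $d_1\leq\mu\pi/2$ and $d_{j+1}\leq\mu d_j$. Two of the twelve arcs from $a_3$ to $x_2,\dots,x_{13}$ form an angle of at most $\pi/6$. Let $a_1$ be the endpoint of the shorter one and $a_2$ that of the longer one, and let $a_4=x_1$.

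The quantities $\theta_{13}/\theta_{12}$, $\theta_{12}/\theta_{14}$, and $\theta_{14}$ are all $O(\mu)$, and so is the angle of the triangle $a_1a_2a_3$ at $a_2$. The angles of a spherical triangle add up to at least $\pi$, so the angle at $a_1$ is at least $5\pi/6-O(\mu)$. The quadruple is therefore $\delta$-nested if $\mu$ is small enough.
\end{proof}

In the next statement it is essential that $\delta$ depends neither on the four-bar nor on $F$.

\begin{proposition}
\label{proposition:nonreal}
There is $\delta>0$ with the following property. For every $\delta$-nested quadruple $(a_1,a_2,a_3,a_4)$, every four-bar based at $a_1,a_2$, and every polynomial $F$ of degree four with leading form $\ip{a_3}{x}^2\ip{a_4}{x}^2$, there is a non-real matrix $R\in C_+\cup C_-$ such that $F(Rb_3)=0$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of $\delta$-nested quadruples, four-bars, and polynomials, with $\delta\to0$, for which all zeros of $F(Rb_3)$ on $C_+\cup C_-$ are real. We omit the index of the sequence; all limits and Landau symbols refer to it. After passing to a subsequence, the four points $a_j$ tend to a common point $a$, and $b_j\to b_j^0$ and $c_j\to c_j^0$. We first derive a relation among the $v_j$, and then reach a contradiction both when the $b_j^0$ are dependent and when they are independent.

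\smallskip
\emph{Step 1: a linear relation.}
Apply Proposition~\ref{proposition:trace} with $(p_1,\dots,p_4)=(a_3,a_3,a_4,a_4)$. The left-hand side is a signed sum of $64$ real orthogonal matrices, so in the operator norm
\[
 \Bigl\|\sum_{j\neq l}\bigl(u_j(a_3)+u_j(a_4)\bigr)v_l^t\Bigr\|\leq4.
\]
Let $e$ be the unit vector in the direction of $a_1\times a_2$, and put $U_j=\theta_{12}\ip{e}{u_j(a_3)+u_j(a_4)}$. Let $\varphi_1$ and $\varphi_2$ be the angles of the triangle $a_1a_2a_3$ at $a_1$ and $a_2$. Since the quadruples are nested, we have $\cos\varphi_1\leq-1/2$, $\varphi_2\to0$, and $\theta_{23}/\theta_{12}\to1$, while $\theta_{12}\cot\theta_{14}$ and $\theta_{12}\cot\theta_{24}$ tend to zero. Therefore
\begin{align*}
 U_1&=-\theta_{12}\cot\theta_{23}\cos\varphi_2+o(1)\longrightarrow-1,\\
 U_2&=-\theta_{12}\cot\theta_{13}\cos\varphi_1+o(1)\longrightarrow+\infty,\\
 U_3&=2\theta_{12}\cot\theta_{12}\longrightarrow2.
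\end{align*}
Multiply the matrix above on the left by $\theta_{12}e^t$. The coefficient of $v_l^t$ is $\sum_{j\neq l}U_j$. Writing $L=U_2$, we obtain
\begin{equation}
\label{eq:relation}
 \bigl(L+O(1)\bigr)v_1+\bigl(1+o(1)\bigr)v_2+\bigl(L+O(1)\bigr)v_3\longrightarrow0,\qquad L\longrightarrow+\infty.
\end{equation}

\smallskip
\emph{Step 2: the $b_j^0$ cannot be linearly dependent.}
Suppose that $\Delta=\det(b_1,b_2,b_3)$ tends to zero. Let $\ell_j$ be the length of the side of the triangle $b_1b_2b_3$ opposite to $b_j$, and let $m=\min_j\sin\ell_j>0$. Then $m$ stays away from $1$, for otherwise the $b_j^0$ would be orthonormal. We have $\ip{v_l}{b_j}=0$ for $l\neq j$, so pairing \eqref{eq:relation} with $b_j$ gives
\[
 \ip{v_j}{b_j}=\frac{\Delta\cos\ell_j}{\sin^2\ell_j}\longrightarrow0\qquad(j=1,2,3).
\]
Taking $j$ with $\sin\ell_j=m$, we get $\Delta=o(m^2)$.

For each term of the sequence, choose positively oriented orthonormal coordinates in which
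\[
 b_1=(\cos t,-\sin t,0),\qquad b_2=(\cos h,0,\sin h),\qquad b_3=(\cos s,\sin s,0).
\]
Since $|\Delta|=|\sin h|\sin\ell_2$, the number $\tau=\tan h$ is $o(m)$. From
\[
 \sin^2\ell_1=\cos^2h\,(\sin^2s+\tau^2),\qquad\sin^2\ell_3=\cos^2h\,(\sin^2t+\tau^2)
\]
we conclude that $\tau=o(|\sin s|)$ and $\tau=o(|\sin t|)$. The third coordinates of $v_1,v_2,v_3$ are
\[
 y_1=\frac{\sin s\cos s}{\sin^2s+\tau^2},\qquad y_2=-\cot(s+t),\qquad y_3=\frac{\sin t\cos t}{\sin^2t+\tau^2}.
\]
Put $X=\cot s+\cot t$ and $Y=\cot s-\cot t$. Then $y_1$ and $y_3$ are $O(|X|+|Y|)$, and
\begin{gather*}
 y_1+y_3=\frac{\sin(s+t)\bigl(\sin s\sin t+\tau^2\cos(s-t)\bigr)}{(\sin^2s+\tau^2)(\sin^2t+\tau^2)}=\bigl(1+o(1)\bigr)X,\\
 Xy_2=1-\cot s\cot t=1+\frac{Y^2-X^2}{4}.
\end{gather*}
Multiplying the third coordinate of \eqref{eq:relation} by $X$ yields
\[
 \bigl(1+o(1)\bigr)LX^2+\bigl(1+o(1)\bigr)\Bigl(1+\frac{Y^2}{4}\Bigr)+O\bigl(X^2+|XY|\bigr)=o(|X|).
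\]
The $O$-term is at most $Y^2/8+O(X^2)$ in absolute value. Since $L\to+\infty$, the left-hand side eventually exceeds $X^2+1/2$, which is larger than $|X|$. This is a contradiction.

\smallskip
\emph{Step 3: the $b_j^0$ cannot be linearly independent.}
Suppose that they are. We find a piece of $\overline C_+$ that stays away from the real points and contains two points at infinity, and we compare the values of $F$ at these two points.

Fix an isotropic vector $\xi\perp a$ with $\ip{\xi}{\bar\xi}=2$, and consider the line $\Lambda=\{\xi\}\times A$ in $\mathcal N$. It is disjoint from its complex conjugate $\overline\Lambda$, so it has no real points. The equations of $\overline C_+$ tend to the non-zero real quadratic forms $Q_j^0=\ip{a}{\rho\, b_j^0}-c_j^0\nu$, which both vanish on $\Lambda$.

The singular locus of $Q_2^0$ is a proper real linear subspace. It does not contain $\Lambda$, because $\Lambda$ and $\overline\Lambda$ span $\p^3_\C$; so it meets $\Lambda$ in at most one point. Hence $\mathrm{d}Q_2^0\neq0$ at one of the two points $(\xi,\eta)$ with $\eta\perp b_2^0$. Call this point $P_1$. On $\mathcal N$ we have $Q_j^0=\ip{a}{\xi}\ip{b_j^0}{\eta}$. At $P_1$ both factors of $Q_2^0$ vanish, while only the first factor of $Q_1^0$ does, and its zero is simple. So $\mathrm{d}Q_2^0$ vanishes on the tangent plane of $\mathcal N$ at $P_1$, and $\mathrm{d}Q_1^0$ does not. The two differentials are thus independent at $P_1$. In the same way they are independent at a point $P_2\in\Lambda$ with $\eta\perp b_1^0$. It follows that they are dependent at only finitely many points of $\Lambda$.

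Choose a connected open set $\Omega\subset\Lambda$ containing $P_1$ and $P_2$, whose closure avoids these finitely many points and the two points with $\eta\perp b_3^0$. Consider the projection to $\Lambda$ with center $\overline\Lambda$. By the implicit function theorem, for all late terms of the sequence, the points of $\overline C_+$ that lie over $\Omega$ and in a fixed small neighborhood of $\Lambda$ form the image of a holomorphic section $\phi\colon\Omega\to\p^3_\C$. The sections $\phi$ tend uniformly to the inclusion of $\Omega$. In particular, $\phi(\Omega)$ eventually has no real points.

For $j=1,2$, choose isotropic vectors $\xi_j\perp a_j$ with $\ip{\xi_j}{\bar\xi_j}=2$ and $\xi_j\to\xi$. By Lemma~\ref{lemma:coupler}, one of the points at infinity with first component $\xi_j$ tends to $P_j$. It equals $\phi(z_j)$ for some $z_j\in\Omega$, and $z_j\to P_j$.

Consider the function
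\[
 g=\frac{F(Rb_3)}{\ip{\bar\xi}{Rb_3}^4}=\frac{\nu^4\,F(\rho\, b_3/\nu)}{\ip{\bar\xi}{\rho\, b_3}^4},
\]
a quotient of two forms of degree eight on $\p^3_\C$. By the choice of $\Omega$, its denominator eventually has no zeros on $\phi(\Omega)$. Neither has its numerator, since it does not vanish at the points at infinity and all its zeros on $C_+$ are real. We have $|\ip{a_k}{\xi_j}|=\sin\theta_{jk}$, and so
\[
 |g(\phi(z_j))|=\frac{\sin^2\theta_{j3}\,\sin^2\theta_{j4}}{|\ip{\bar\xi}{\xi_j}|^4}.
\]
Here $\theta_{13}/\theta_{23}\to0$ and $\theta_{14}/\theta_{24}\to1$. Thus the functions $\gamma=(g\circ\phi)/g(\phi(z_2))$ are holomorphic and nowhere zero on $\Omega$, and they satisfy
\[
 \gamma(z_1)\longrightarrow0,\qquad\gamma(z_2)=1.
\]
In particular they are eventually non-constant, so by B\'ezout's theorem each takes the value $1$ at most $32$ times.

Pass to a subsequence along which the solutions of $\gamma=1$ accumulate only at a finite set $T$. On any compact subset of $\Omega\setminus T$ the functions eventually omit the values $0$ and $1$. By the theorems of Montel and Hurwitz, a further subsequence converges locally uniformly on $\Omega\setminus T$ to $0$, to $\infty$, or to a holomorphic function without zeros. Apply the maximum principle to $\gamma$ and $1/\gamma$ on small discs around $P_1$ and $P_2$ whose boundaries avoid $T$. The first two cases then contradict $\gamma(z_2)=1$, and the third contradicts $\gamma(z_1)\to0$.
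\end{proof}

\section{The graphs}
\label{graphs}

\begin{definition}
Let $(s_1,s_2,s_3,s_4)$ be distinct vertices of a graph. To \emph{attach a bowtie} to them means to add five vertices $w,x_1,\dots,x_4$ and the ten edges
\[
 x_1x_2,\qquad x_3x_4,\qquad wx_j,\qquad s_jx_j\qquad(j=1,\dots,4).
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 new/.style={circle,draw,fill=black,inner sep=0pt,minimum size=4pt},
 old/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt}]
 \node[new,label=above:$w$] (w) at (0,0) {};
 \node[new,label=above:$x_1$] (x1) at (-1.2,0.6) {};
 \node[new,label=below:$x_2$] (x2) at (-1.2,-0.6) {};
 \node[new,label=above:$x_3$] (x3) at (1.2,0.6) {};
 \node[new,label=below:$x_4$] (x4) at (1.2,-0.6) {};
 \node[old,label=left:$s_1$] (s1) at (-2.6,0.6) {};
 \node[old,label=left:$s_2$] (s2) at (-2.6,-0.6) {};
 \node[old,label=right:$s_3$] (s3) at (2.6,0.6) {};
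 \node[old,label=right:$s_4$] (s4) at (2.6,-0.6) {};
 \draw[line width=1.2pt,black!50] (w)--(x1) (w)--(x2) (w)--(x3) (w)--(x4)
  (x1)--(x2) (x3)--(x4) (s1)--(x1) (s2)--(x2) (s3)--(x3) (s4)--(x4);
\end{tikzpicture}
\caption{A bowtie: two four-bars sharing the vertex $w$.}
\end{figure}

Attaching a bowtie to a Laman graph gives a Laman graph, because it can be done by Henneberg moves. First add $w$ with neighbors $s_1,s_3$, then $x_2$ with neighbors $s_2,w$, and $x_4$ with neighbors $s_4,w$. Next subdivide $s_1w$ by $x_1$ and join $x_1$ to $x_2$. Finally subdivide $s_3w$ by $x_3$ and join $x_3$ to $x_4$.

\begin{theorem}
\label{theorem:sphere}
There are $c>0$ and $n_0$ such that, for every $n\geq n_0$, some Laman graph $G$ with $n$ vertices satisfies
\[
 r(G)\leq e^{-cn}N(G).
\]
In particular, there are Laman graphs with $r(G)<N(G)$.
\end{theorem}

\begin{proof}
Take $\delta$ from Proposition~\ref{proposition:nonreal}, and then $M_0\geq4$ from Lemma~\ref{lemma:pigeonhole}. Set $n_0=M_0+120\binom{M_0}{4}$. Given $n\geq n_0$, let $M\geq M_0$ be maximal with $M+120\binom M4\leq n$. Then
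\begin{equation}
\label{eq:size}
 n<121\binom{M+1}{4}\leq605\binom M4.
\end{equation}
Let $G_0$ be any Laman graph with $n-120\binom M4$ vertices, and mark $M$ of them. Let $G$ be obtained by attaching a bowtie to each of the $24\binom M4$ ordered quadruples of distinct marked vertices. It is a Laman graph with $n$ vertices.

Fix generic real edge lengths for $G$. Choose a representative of each class of realizations of $G_0$, with real coordinates if the class is real. Its vertices span $\C^3$, so the classes of realizations of $G$ correspond bijectively to the extensions of the chosen representatives. Moreover, a complex rotation that maps a real basis to real vectors is real. Hence the real classes correspond to the extensions with real coordinates.

Consider a representative that has a real extension. Its extensions are obtained by choosing a complex position for each bowtie, independently of the others. Each bowtie has finitely many positions. They are the solutions of four linear and eleven quadratic equations in fifteen unknowns, so there are at most $2^{11}$ of them.

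We claim that a bowtie has a non-real position whenever its vertices of attachment are placed at a $\delta$-nested quadruple $(a_1,a_2,a_3,a_4)$. Denote by $w,x_1,\dots,x_4$ the points of its position in a real extension. Any three vertices of this extension are linearly independent. So we have a four-bar based at $a_1,a_2$ with triangle $(x_1,x_2,w)$, and one based at $a_3,a_4$ with triangle $(x_3,x_4,w)$; their constants are the numbers $\ip{a_j}{x_j}$. Let $F$ be the quartic that Lemma~\ref{lemma:coupler} associates with the second four-bar. Its leading form is $\ip{a_3}{x}^2\ip{a_4}{x}^2$. By Proposition~\ref{proposition:nonreal}, the first four-bar has a non-real position $R$ with $F(Rw)=0$. By the choice of $F$, the second has a position $R'$ with $R'w=Rw$. The points
\[
 Rw,\quad Rx_1,\quad Rx_2,\quad R'x_3,\quad R'x_4
\]
then form a position of the bowtie. It is not real, because $x_1,x_2,w$ is a real basis and $R$ is not real. This proves the claim.

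By Lemma~\ref{lemma:pigeonhole}, any $M_0$ marked vertices contain four that are $\delta$-nested in some order. By double counting, at least $\binom M4/\binom{M_0}4$ bowties are attached to $\delta$-nested quadruples. For each of them the fraction of real positions is at most $1-2^{-11}$. So the fraction of real extensions of our representative is at most
\[
 \bigl(1-2^{-11}\bigr)^{\binom M4/\binom{M_0}4}.
\]
The same bound holds trivially for representatives without real extensions. Summing over all representatives and using \eqref{eq:size}, we obtain the statement with $c=\bigl(605\cdot2^{11}\binom{M_0}4\bigr)^{-1}$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:hyperboloid} applies to these graphs too. For suitable generic $\lambda\in(0,1)^E$, all $N(G)$ realizations on $S^2_\C$ have a real Gram matrix. By Theorem~\ref{theorem:sphere}, at most an exponentially small fraction of these matrices are positive semidefinite. The compactness of $S^2$ enters the proof in Lemma~\ref{lemma:pigeonhole} and in Proposition~\ref{proposition:nonreal}, so the argument does not apply to points of the hyperbolic plane. Whether $N(G)$ is always attained there remains open.
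\end{remark}

\begin{thebibliography}{DGS+25}

\bibitem[BELT21]{BELT}
E.~Bartzos, I.~Z. Emiris, J.~Legersk\'y, and E.~Tsigaridas, \emph{On the maximal number of real embeddings of minimally rigid graphs in $\R^2$, $\R^3$ and $S^2$}, J. Symbolic Comput. \textbf{102} (2021), 189--208.

\bibitem[BELL23]{BELL}
J.~Brakensiek, C.~Eur, M.~Larson, and S.~Li, \emph{Kapranov degrees}, arXiv:2308.12285.

\bibitem[DG23]{DG}
S.~Dewar and G.~Grasegger, \emph{The number of realisations of a rigid graph in Euclidean and spherical geometries}, arXiv:2309.16416.

\bibitem[DGS+25]{DGSTW}
S.~Dewar, G.~Grasegger, J.~Schicho, A.~K. Tewari, and A.~Warren, \emph{Computing the number of realisations of a rigid graph}, arXiv:2510.02988.

\bibitem[DNS26]{DNS}
S.~Dewar, A.~Nixon, and B.~Smith, \emph{Odd realisation numbers of rigid graphs}, arXiv:2611.12245.

\bibitem[GGS20]{GGS}
M.~Gallet, G.~Grasegger, and J.~Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electron. J. Combin. \textbf{27} (2020), no.~2; arXiv:1903.01145.

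\bibitem[Gol18]{Goldner}
C.~Goldner, \emph{Counting tropical rational curves with cross-ratio constraints}, arXiv:1805.00115.

\bibitem[JO19]{JO}
B.~Jackson and J.~C. Owen, \emph{Equivalent realisations of a rigid graph}, Discrete Appl. Math. \textbf{256} (2019), 42--58.

\bibitem[Kee92]{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[Knu83]{Knudsen}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Tyo15]{Tyomkin}
I.~Tyomkin, \emph{Enumeration of rational curves with cross-ratio constraints}, arXiv:1509.07453.

\bibitem[Vak06]{Vakil}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}

\end{document}
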